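\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\db}{\bar\partial}
\newcommand{\ka}{\mathfrak a}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1.}\ }
\newcommand{\qed}{{\bf Q.E.D.}\medskip}
\begin{document}
\title{{\bf HOLOMORPHIC NULL FOLIATIONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The null foliation of a closed semipositive $(1,1)$-form has complex leaves, but locally it may contain no nonzero holomorphic vector field. We prove that on a compact K\"ahler manifold the null foliation of a form of constant rank $\nu$ contains, on a dense open set, a holomorphic foliation of codimension at most $\nu(\nu+3)/2$. This bound is independent of the dimension and is sharp. For a real analytic metric on a line bundle over a projective manifold the foliation is algebraic. It then coincides with Tsuji's numerically trivial fibration, unless the curvature has a transverse infinitesimal symmetry. MSC 32J25, 32J27, 32W20.
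\end{abstract}
\tableofcontents

\section{Introduction}

Let $L$ be a pseudoeffective line bundle on a smooth projective variety $X$ of dimension $n$. If $L$ is not big, one would like to divide $X$ by the directions in which $L$ has no positivity. Tsuji \cite{ts} constructed the largest rational fibration
\[
f:X\dashrightarrow Y
\]
along which a given semipositive singular metric on $L$ is numerically trivial. For a smooth metric this is the nef reduction of \cite{bce}. For canonical bundles the null direction is the subject of the abundance conjecture, on which see \cite{oa,cp}. For other line bundles $f$ may miss the null direction entirely. On an irreducible compact quotient of a polydisk, the line bundle defined by one factor has numerical dimension one, while $f$ is the identity (cf.\ \cite[Example 1.1]{ts}).

This leads one to look for holomorphic foliations instead of fibrations, as Eckl did in \cite{ec}. The difficulty is to show that a nonzero one exists. It is present already in the model case from which \cite{ts} starts. Let $\omega$ be a smooth closed semipositive $(1,1)$-form, for instance the curvature of a smooth metric on $L$. Its maximal rank $\nu$ is the numerical dimension of its class. Where the rank is $\nu$, the kernel
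\[
F=\{\xi\in T^{1,0}X\mid \iota_\xi\omega=0\}
\]
defines the {\bf null foliation}, whose leaves are complex manifolds \cite{bk}. But $F$ is only a $C^\infty$ subbundle.

\begin{example}\label{tube}\rm
The following is a tube of the kind familiar in CR geometry. Let $\gamma(t)=(t,t^2,\dots,t^n)$. For $y\in\mathbb R^n$ near $0$, define $t(y)$ by $\langle\gamma'(t),y\rangle=t$, $t(0)=0$, and put $u(y)=\langle\gamma(t),y\rangle-t^2/2$. The Hessian of $u$ is a positive multiple of $\gamma'(t)\otimes\gamma'(t)$. Hence $\omega=\sqrt{-1}\partial\db\,u(\operatorname{Re}x)$ is real analytic, semipositive and of rank one near $0\in\mathbb C^n$. A holomorphic vector field $\xi$ in $F$ satisfies $\langle\gamma'(t),\xi\rangle=0$. Applying $\db$ repeatedly gives $\langle\gamma^{(j)}(t),\xi\rangle=0$ for all $j\geq1$, so $\xi=0$.
\end{example}

We show that this cannot happen on a compact K\"ahler manifold of dimension at least three, and that a similar statement holds in every rank. In holomorphic coordinates $(x_1,\dots,x_n)$ write $\db_k=\partial/\partial\bar x_k$ and set
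\begin{equation}\label{G}
G=\Big\{\xi\ \Big|\ \sum_i\omega_{i\bar j}\,\xi^i=0,\quad \sum_i(\db_k\omega_{i\bar j})\,\xi^i=0\ \text{ for all }j,k\Big\}.
\end{equation}
This does not depend on the coordinates (Lemma \ref{twist}).

\begin{theorem}[Foliation theorem]\label{A}
Let $\omega$ be a $C^\infty$ closed semipositive $(1,1)$-form of constant rank $\nu$ on a compact K\"ahler manifold $X$. Let $X^\circ$ be the dense open set on which $\dim G$ is locally constant. Then
\begin{enumerate}
\item $G$ is an integrable holomorphic subbundle of $T^{1,0}X^\circ$,
\item every local holomorphic vector field tangent to $F$ is tangent to $G$,
\item the codimension of $G$ is at most $\nu(\nu+3)/2$.
\end{enumerate}
\end{theorem}
We call $G$ the {\bf holomorphic null foliation} of $\omega$.

\begin{remark}\rm
The bound is attained for every $\nu$ (Proposition \ref{sharp}). In particular $F$ itself need not be holomorphic.
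\end{remark}

\begin{remark}\rm
The content of the theorem is that $G$ is holomorphic. Adding higher derivatives to (\ref{G}) gives Freeman's filtration $F\supseteq G\supseteq\cdots$ (see \cite{fr,ms}). In Example \ref{tube} it decreases $n-1$ times. The theorem says that on a compact K\"ahler manifold it stops at $G$.
\end{remark}

The closest earlier results prove that $F$ itself is holomorphic under special hypotheses. Wu and Zheng \cite{wz} did this for the kernel of the Ricci form of a compact K\"ahler manifold of nonpositive bisectional curvature. Koike \cite{ko} did it, on a suitable open set, for classes of numerical dimension one with more than one semipositive representative. The tensor which measures the failure of holomorphy of $F$ is the twist of Bedford and Burns \cite{bb,bu}. For its interpretation as a Higgs field in the fibred case, see Wan and Wang \cite{ww}.

For real analytic forms the foliation is global, and the rank may drop.

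\begin{theorem}\label{B}
Let $\omega$ be a real analytic closed semipositive $(1,1)$-form on a compact K\"ahler manifold $X$, and let $U$ be the set where it has its maximal rank $\nu$. Suppose that the null leaves which are relatively compact in $U$ fill a set of positive measure. (This holds if the rank is constant.) Then $G$ agrees on a dense open set with a singular holomorphic foliation $\mathcal G$ of $X$, of codimension at most $\nu(\nu+3)/2$.
\end{theorem}

\begin{corollary}\label{cor}
Let $X$ be a smooth projective variety and let $h$ be a real analytic metric on $L$ whose curvature $\Theta_h$ is semipositive of constant rank $\nu$. If $\dim X>\nu(\nu+3)/2$, then $(L,h)$ is flat along a nonzero algebraic foliation.
\end{corollary}

We can now say how much of the null direction the numerically trivial fibration detects.

\begin{theorem}\label{C}
Let $(L,h)$ be a real analytic hermitian line bundle on a smooth projective variety $X$, with $\Theta_h$ semipositive of constant rank $\nu$. Let $f:X\dashrightarrow Y$ be its numerically trivial fibration. Then at least one of the following holds.
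\begin{enumerate}
\item $\mathcal G$ is the foliation by the fibers of $f$. In particular
\[
\nu\leq\dim Y\leq\nu(\nu+3)/2 .
\]
\item Near every point of a dense open set there is a holomorphic vector field, not tangent to $\mathcal G$, whose real part preserves $\Theta_h$.
\end{enumerate}
\end{theorem}
The polydisk quotients show that the second case cannot be omitted.

The proof of Theorem \ref{A} is Hodge theory along the null leaves. The conormal bundle of $F$ is a variation of Hodge structure on each leaf, and $G$ is tangent to the fibers of its period map. The obstruction to the holomorphy of $G$ is the lowest Hodge component of a leafwise closed $1$-form. {\em The main point is that, along $G$, such a component is killed by two applications of the adjoint Higgs field.} The model is the theorem of the fixed part, together with the fact that $H^1$ of a compact K\"ahler fiber has only two Hodge components. Our fibers need not be closed, so we argue instead by an integration by parts on $X$. Linear algebra then shows that the obstruction vanishes.

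These results do not reach arbitrary nef or pseudoeffective line bundles, and the hypotheses on the rank are a real restriction. Section 6 says where the argument stops. Compact manifolds are assumed connected.

\section{Null foliations of semipositive forms}

In this section $(M,\kappa)$ is a K\"ahler manifold of dimension $n$, not necessarily compact or connected, and $\omega$ is a $C^\infty$ closed semipositive $(1,1)$-form of constant rank $\nu$ on $M$. We put $d=n-\nu$ and $F_{\mathbb C}=F\oplus\bar F$.

\subsection{The twist}

The bundle $F_{\mathbb C}$ is the kernel of the closed $2$-form $\omega$. By Darboux's theorem, $M$ is covered by {\bf foliated charts}. These are $C^\infty$ coordinates $(z,m)\in\Delta^d\times B$, with $B\subset\mathbb R^{2\nu}$ open, such that $\omega=\sum dm_i\wedge dm_{\nu+i}$ and $z$ is holomorphic on each plaque $\{m=\text{const}\}$.

Let $V\subset T^*M\otimes\mathbb C$ be the annihilator of $F_{\mathbb C}$. Along the leaves it has the flat Bott connection $D_\xi\vartheta=\iota_\xi d\vartheta$, for which the $dm_i$ are parallel. It splits by type as $V=V^{1,0}\oplus V^{0,1}$. If $\vartheta$ is a section of $V^{1,0}$, then $d\vartheta$ has no $(0,2)$-part, so $D_{\bar\xi}\vartheta\in V^{1,0}$ for $\xi\in F$. Thus on each leaf $V$ is a variation of Hodge structure of weight one, polarized by the pairing dual to $\omega$. In a foliated chart it has a period map $P(z,m)$ to the Siegel space $\mathfrak S_\nu$. This map is $C^\infty$, and holomorphic in $z$. Its differential along the leaves is the {\bf twist}
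\[
\theta:F\longrightarrow\operatorname{Hom}(V^{1,0},V^{0,1}),\qquad\theta(\xi)\vartheta=\iota_\xi\db\vartheta .
\]
Let $M^\circ$ be the dense open set on which $\rank\theta$ is locally constant.

\begin{lemma}\label{twist}
We have $G=\ker\theta$. A $C^\infty$ section $\xi$ of $F$ lies in $G$ at a point if and only if all the $\db_k\xi$ lie in $F$ there. The codimension of $G$ in $T^{1,0}M$ is at most $\nu(\nu+3)/2$, and $G\oplus\bar G$ is integrable on $M^\circ$.
\end{lemma}
\pf{Lemma \ref{twist}}
For a section $\vartheta$ of $V^{1,0}$ we have
\[
(\theta(\xi)\vartheta)(\db_k)=d\vartheta(\xi,\db_k)=-\vartheta([\xi,\db_k])=\vartheta(\db_k\xi).
\]
Differentiating $\sum_i\omega_{i\bar j}\xi^i=0$ gives $\sum_i(\db_k\omega_{i\bar j})\xi^i=-\sum_i\omega_{i\bar j}\db_k\xi^i$. These formulas prove the first two assertions. The codimension of $G$ is $\nu+\rank\theta\leq\nu+\dim\mathfrak S_\nu=\nu(\nu+3)/2$. Finally $G\oplus\bar G$ is the kernel of the differential of $(P,m)$. \qed

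We say that $G$ is {\bf holomorphic at} $x\in M^\circ$ if $\db_k\xi(x)\in G_x$ for all $k$ and all local $C^\infty$ sections $\xi$ of $G$. This means that the map to the Grassmannian defined by $G$ satisfies the Cauchy--Riemann equations at $x$.

\subsection{Operators along the leaves}

Give $V^{1,0}$ degree $1$ and $V^{0,1}$ degree $0$. We shall use the leafwise variation of Hodge structure
\[
W=V\otimes\End V=W^{-1}\oplus W^0\oplus W^1\oplus W^2
\]
with its Hodge metric. Its lowest component is
\[
W^{-1}=V^{0,1}\otimes\operatorname{Hom}(V^{1,0},V^{0,1}).
\]
An element $A\in\End V$ acts on $W$ by $A(v\otimes B)=Av\otimes B+v\otimes[A,B]$. This action is compatible with hermitian adjoints. On $W$-valued forms along the leaves, the flat differential decomposes as
\[
D=D'+D'',\qquad D'=\partial+\theta^*,\qquad D''=\db+\theta .
\]
Here $\partial+\db$ is a unitary connection preserving each $W^p$. The $(1,0)$-form $\theta$ lowers $p$ by one, and the $(0,1)$-form $\theta^*$, given by $\theta^*(\bar\xi)=\theta(\xi)^*$, raises it by one. We use $\kappa$ to define formal adjoints on the leaves.

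\begin{theorem}[Deligne, see {\cite[\S2]{zu}}]\label{del}
For a polarized variation of Hodge structure on a K\"ahler manifold, the following identity of differential operators holds:
\[
DD^*+D^*D=2(D'D'^*+D'^*D').
\]
\end{theorem}

\subsection{The obstruction form}

Put $\ka_x=\theta(F_x)\subset\operatorname{Hom}(V^{1,0}_x,V^{0,1}_x)$. The next form represents Molino's Atiyah class of the foliation \cite{mo}. We choose the representative to fit the Hodge decomposition.

\begin{proposition}\label{beta}
There is a $W$-valued $1$-form $\beta$ along the leaves, $C^\infty$ on $M$, with $D\beta=0$, whose $W^{-1}$-component $a$ has the following properties.
\begin{enumerate}
\item $a$ is of type $(1,0)$.
\item If $x\in M^\circ$ and $\xi\in G_x$, then $a(\xi)\in V_x^{0,1}\otimes\ka_x$.
\item $G$ is holomorphic at $x\in M^\circ$ if and only if $a$ vanishes on $G_x$.
\end{enumerate}
\end{proposition}
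\pf{Proposition \ref{beta}}
Extend $\theta$ to a $(1,0)$-form $\tilde\theta$ on $M$ by means of the orthogonal projection $T^{1,0}M\to F$. Extend the leafwise connection $\partial+\db$ on $V$ to a connection $\nabla^0$ over $M$ which preserves $V^{1,0}$ and $V^{0,1}$. Then $\nabla=\nabla^0+\tilde\theta+\tilde\theta^*$ extends $D$. Its curvature $R$ vanishes on $F_{\mathbb C}\times F_{\mathbb C}$, so
\[
\beta(\xi)=R(\xi,\cdot\,)\in V\otimes\End V\qquad(\xi\in F_{\mathbb C})
\]
is well defined. In a foliated chart, the matrix of $\nabla$ in the frame $(dm_i)$ has the form $\Gamma=\sum dm_i\otimes\Gamma_i$. Regarding $\Gamma$ as a local section of $W$, we have $\beta=D\Gamma$. Hence $D\beta=0$.

The component of $R$ in $\operatorname{Hom}(V^{1,0},V^{0,1})$ is $d^{\nabla^0}\tilde\theta$. Therefore
\[
a(\xi)(\db_k)=(d^{\nabla^0}\tilde\theta)(\xi,\db_k).
\]
This vanishes for $\xi\in\bar F$, since $d^{\nabla^0}\tilde\theta$ has no $(0,2)$-part. If $\xi$ is a local section of $G$ on $M^\circ$, then $\tilde\theta(\xi)$ and $\tilde\theta(\db_k)$ vanish identically, and $\db_k\xi\in F$ by Lemma \ref{twist}. So
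\[
a(\xi)(\db_k)=-\tilde\theta([\xi,\db_k])=\theta(\db_k\xi).
\]
This gives the last two assertions. \qed

\section{Harmonic forms along the leaves}

We keep the notation of Section 2. Let $K\subset M$ be a compact union of leaves. In a foliated chart $K$ has the form $\Delta^d\times B_K$, and the measure
\[
d\mu=\omega^\nu\wedge\kappa^d
\]
is a constant multiple of the product of $dm$ with the volume of the plaques. By a partition of unity, the leafwise formal adjoints are therefore formal adjoints for the inner products of both $L^2(M,\mu)$ and $L^2(K,\mu)$.

Leafwise Hodge theory for Riemannian foliations is treated in \cite{ds}. Our foliation need not be Riemannian, and we claim no transverse regularity for harmonic forms. The following weak statement is enough.

\begin{lemma}\label{harm}
Let $\beta$ be a $C^\infty$ $W$-valued $1$-form along the leaves with $D\beta=0$. Then there are $C^\infty$ sections $u_j$ of $W$ such that $\beta-Du_j$ converges in $L^2(K)$ to a form $\eta$ with $D'\eta=0$. This equation holds in the sense of distributions on almost every plaque of $K$.
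\end{lemma}
\pf{Lemma \ref{harm}}
Let $\eta$ be the projection of $\beta|_K$ to the orthogonal complement in $L^2(K)$ of the forms $Du$, with $u$ smooth. Then $\eta=\lim(\beta-Du_j)$ for suitable $u_j$. Extend $\eta$ by zero to $M$. By construction $D^*\eta=0$ as a distribution. For a smooth compactly supported leafwise $2$-form $\gamma$,
\[
(\eta,D^*\gamma)=\lim_j\,(\beta-Du_j,D^*\gamma)_{L^2(K)}=0,
\]
so $D\eta=0$ also. Since $\eta$ has compact support, Friedrichs' lemma \cite[Chapter VIII, \S3]{de} gives smooth compactly supported forms $\eta_j$ with $\eta_j\to\eta$, $D\eta_j\to0$ and $D^*\eta_j\to0$ in $L^2(M)$. (That lemma applies to any first order operator with smooth coefficients.) By Theorem \ref{del},
\[
2\|D'\eta_j\|^2\leq\|D\eta_j\|^2+\|D^*\eta_j\|^2\longrightarrow0 .
\]
Hence $D'\eta=0$ on $M$. In a foliated chart $D'$ involves only derivatives in $z$ and $\bar z$. Testing against products $\gamma(z)\psi(m)$, with $\gamma$ in a countable dense set, gives the equation on almost every plaque. \qed

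\section{The foliation theorem}

\subsection{Key lemma}

\begin{lemma}\label{key}
Let $K\subset M$ be a compact union of leaves on which $\rank\theta\leq r$, and let $K_r=\{x\in K\mid\rank\theta_x=r\}$. Let $\beta$ be a $C^\infty$ $W$-valued $1$-form along the leaves with $D\beta=0$, whose $W^{-1}$-component $a$ is of type $(1,0)$. Then for almost every $x\in K_r$,
\[
A^*B^*a(\xi)=0\qquad\text{for all }A,B\in\ka_x\text{ and }\xi\in G_x .
\]
\end{lemma}
\pf{Lemma \ref{key}}
We may assume $0<r<d$. The letter $C$ denotes various constants which are uniform on $K$.

\medskip\noindent{\em Step 1. Adapted charts.}
Let $\rho=|\Lambda^r\theta|$. This is the norm of a smooth section. So it is smooth where it is positive, and $|d\rho|\leq C$ on $K_r=K\cap\{\rho>0\}$. On $K_r$ it is the product of the $r$ nonzero singular values of $\theta$. As these are bounded above, the smallest is at least $\rho/C$. Thus
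\begin{equation}\label{lift}
\text{every }B\in\ka\text{ equals }\theta(\zeta)\text{ for some }\zeta\in F\text{ with }|\zeta|\leq C|B|/\rho .
\end{equation}

Near a point of $K_r$ choose a foliated chart with $z=(z',z'')$, where $z'=(z_1,\dots,z_r)$ consists of $r$ entries of the matrix $P$. On a plaque of $K$ the map $P$ has rank exactly $r$, so it does not depend on $z''$. There the leaves of $G$ are given by $z'=\text{const}$. In the frame $(dm_i)$, the Hodge decomposition, the Hodge metric and the basis
\[
A_i=\theta(\partial/\partial z_i)\qquad(1\leq i\leq r)
\]
of $\ka$ are all independent of $z''$. Since $\rho^2$ is the real Jacobian of $\theta:F/G\to\ka$, on these plaques we have
\begin{equation}\label{meas}
\rho^2d\mu=g(z',m)\,d\lambda(z')\,dm\,d\mathrm{vol}_G .
\end{equation}
Here $g$ is a positive constant multiple of $\det\langle A_i,A_j\rangle$, $\lambda$ is Lebesgue measure, and $d\mathrm{vol}_G$ is the volume which $\kappa$ induces on the leaves of $G$.

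\medskip\noindent{\em Step 2. The test form.}
Over $K_r$ let $H$ be the bundle of maps $\ka\times\ka\to W^1$ which are conjugate linear in each variable. Define
\[
S:W^{-1}\to H,\qquad (Sw)(A,B)=A^*B^*w .
\]
This map is bounded. By Step 1, along the leaves of $G$ the bundles $W^p$ and $H$ are unitary flat and $S$ is parallel. So the restriction of $a$ to a leaf of $G$ is closed, and
\[
\sigma=S(a|_G)
\]
is a bounded, closed, $H$-valued $(1,0)$-form on these leaves. They are K\"ahler, so $\partial_G^*\sigma=0$, where $\partial_G$ is the $(1,0)$-part of the flat differential along $G$. We have to prove that $\sigma=0$ almost everywhere.

We first prove the following assertion.

\medskip
$(*)$ {\em Let $\phi$ be a measurable section of $H$ over $K_r$ with $\rho\phi\in L^2(\mu)$. Suppose that $\partial_G\phi$, taken in the sense of distributions on almost every plaque, is in $L^2(\mu)$. Then}
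\[
\int_{K_r}\langle\partial_G\phi,\sigma\rangle\,\rho^2d\mu=0 .
\]

Choose a smooth function $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\chi_\varepsilon=\chi(\rho/\varepsilon)$. Its support meets $K$ in a compact subset of $K_r$. By (\ref{meas}) and a partition of unity we may integrate by parts along $G$. Since $\partial_G^*\sigma=0$, this gives
\begin{align*}
\Big|\int_{K_r}\langle\partial_G\phi,\chi_\varepsilon\sigma\rangle\rho^2d\mu\Big|
&=\Big|\int_{K_r}\langle\phi,\partial_G^*(\chi_\varepsilon\sigma)\rangle\rho^2d\mu\Big|\\
&\leq\frac C\varepsilon\int_{K\cap\{\varepsilon\leq\rho\leq2\varepsilon\}}|\phi|\rho^2d\mu
\leq 2C\int_{K\cap\{0<\rho\leq2\varepsilon\}}\rho|\phi|\,d\mu .
\end{align*}
The last integral tends to $0$ with $\varepsilon$. Dominated convergence proves $(*)$.

\medskip\noindent{\em Step 3. Passing to the harmonic form.}
For a $W$-valued leafwise $1$-form $\gamma\in L^2(K)$, let $\gamma^{-1}$ be its $W^{-1}$-component and put
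\[
\Phi(\gamma)=\int_{K_r}\langle S(\gamma^{-1}|_G),\sigma\rangle\,\rho^2d\mu .
\]
Only the $(1,0)$-part of $\gamma^{-1}$ enters here. The functional $\Phi$ is continuous on $L^2(K)$. If $u$ is a smooth section of $W$, then $S((Du)^{-1}|_G)=\partial_G(Su^{-1})$, so $\Phi(Du)=0$ by $(*)$. With $\eta$ as in Lemma \ref{harm} we get
\begin{equation}\label{phi}
\int_{K_r}|\sigma|^2\rho^2d\mu=\Phi(\beta)=\Phi(\eta).
\end{equation}

\noindent{\em Step 4. A primitive along $G$.}
Let $a'$ be the $(1,0)$-part of $\eta^{-1}$, and let $b'$ be the $(0,1)$-part of the $W^0$-component of $\eta$. In the equation $D'\eta=0$, take the $(1,1)$-part with values in $W^0$ and the $(0,2)$-part with values in $W^1$:
\begin{equation}\label{two}
\partial b'+\theta^*\wedge a'=0,\qquad\theta^*\wedge b'=0 .
\end{equation}
The second equation says that
\[
\theta(\zeta_1)^*b'(\bar\zeta_2)=\theta(\zeta_2)^*b'(\bar\zeta_1)\qquad(\zeta_1,\zeta_2\in F).
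\]
In particular $A^*b'(\bar\zeta)=0$ for $A\in\ka$ and $\zeta\in G$. Hence the formula
\[
\phi(A,B)=A^*b'(\bar\zeta),\qquad\text{where }\theta(\zeta)=B,
\]
defines a measurable section $\phi$ of $H$. By (\ref{lift}), $\rho|\phi|\leq C|b'|\in L^2(\mu)$.

In an adapted chart, evaluate the first equation of (\ref{two}) on the pair $(\partial/\partial z_j,\partial/\partial\bar z_i)$ with $i\leq r<j$. In the direction $\partial/\partial z_j$ the unitary connection is the flat one. So in the frame $(dm_i)$,
\[
\frac{\partial}{\partial z_j}\,b'(\partial/\partial\bar z_i)=A_i^*\,a'(\partial/\partial z_j).
\]
Apply $A_k^*$, which does not depend on $z''$. This gives
\[
\frac{\partial}{\partial z_j}\,\phi(A_k,A_i)=A_k^*A_i^*\,a'(\partial/\partial z_j),
\]
that is, $\partial_G\phi=S(a'|_G)$. Now $(*)$ shows that $\Phi(\eta)=0$, and (\ref{phi}) shows that $\sigma=0$ almost everywhere. \qed

\subsection{Proof of Theorem \ref{A}}

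\begin{proposition}\label{ae}
Let $M$ and $\omega$ be as in Section 2, and let $K_0\subset M$ be a compact union of leaves. Then $G$ is holomorphic at almost every point of $K_0\cap M^\circ$.
\end{proposition}
\pf{Proposition \ref{ae}}
Fix $r$, and let $O\subset M^\circ$ be the open subset where $\rank\theta=r$. Let $K$ be the union of the leaves in $K_0$ on which $\rank\theta\leq r$ everywhere. It is compact, because the union of the leaves meeting the open set $\{\rank\theta>r\}$ is open. Period maps are holomorphic on the leaves, so $\rank\theta\leq r$ on every leaf which meets $O$. Thus $K_0\cap O\subset K_r$.

Apply Lemma \ref{key} to the form $\beta$ of Proposition \ref{beta}. Let $x\in K_0\cap O$ be a point where its conclusion holds, and let $\xi\in G_x$. By Proposition \ref{beta} we can write
\[
a(\xi)=\sum_lv_l\otimes B_l,
\]
where $(v_l)$ is a basis of $V_x^{0,1}$ and $B_l\in\ka_x$. Let $A\in\ka_x$. The square of $A^*$ in $\End V$ is zero, so the component of $A^*A^*a(\xi)$ in $V^{0,1}\otimes\End V$ is
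\[
\sum_lv_l\otimes[A^*,[A^*,B_l]]=-2\sum_lv_l\otimes A^*B_lA^* .
\]
It vanishes by Lemma \ref{key}. Taking $A=B_l$ gives $B_l^*B_lB_l^*=0$, hence $B_l=0$. So $a$ vanishes on $G_x$, and $G$ is holomorphic at $x$. \qed

Take $M=K_0=X$. Then $G$ is holomorphic at almost every point of $X^\circ$, hence everywhere on $X^\circ$ by continuity. The other assertions of Theorem \ref{A} are contained in Lemma \ref{twist}. \qed

\subsection{Proof of Theorem \ref{B}}

The union of the leaves contained in a given compact subset of $U$ is compact. Exhausting $U$ by compact sets, we find a compact union of leaves $K_0\subset U$ of positive measure. Proposition \ref{ae} applies with $M=U$.

On a coordinate ball of $X$, the linear system (\ref{G}) has real analytic coefficients. Its generic rank $q$ is the generic codimension of $G$ on the dense set $U$. So $q$ is the same for all balls, and $q\leq\nu(\nu+3)/2$. Choose $q$ generically independent rows of the system, and let $\psi_I$ be their maximal minors. Off a real analytic set of measure zero, the $\psi_I$ are Pl\"ucker coordinates for $G$. There $G$ is holomorphic at a point exactly when
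\begin{equation}\label{pl}
\psi_I\,\db\psi_J=\psi_J\,\db\psi_I\qquad\text{for all }I,J .
\end{equation}
In some ball (\ref{pl}) holds on a set of positive measure, hence identically. Since $X$ is connected, it holds in every ball.

Near any point write $\psi_I=\Psi_I(x,\bar x)$ with $\Psi_I(x,y)$ holomorphic. By (\ref{pl}) the ratios $\Psi_I/\Psi_J$ do not depend on $y$. Fixing a general value of $y$, we see that the ratios $\psi_I/\psi_J$ are meromorphic. Hence $G$ agrees generically with a saturated coherent subsheaf $\mathcal G\subset T_X$. It is involutive by Lemma \ref{twist}. \qed

If $X$ is projective, $\mathcal G$ is algebraic by GAGA. This proves Corollary \ref{cor}.

\section{Comparison with the numerically trivial fibration}

In this section we prove Theorem \ref{C}. We use two properties of $f$ (\cite[Theorem 1.1 and Remark 1.2]{ts}, \cite{bce}). Its general fibers are compact and $L$ is numerically trivial on them. Every irreducible curve of $L$-degree zero through a very general point lies in a fiber.

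The next lemma follows the idea of Gromov's theorem on local isometry orbits \cite{gr}. Its convergence argument is the usual one for finitely nondegenerate CR manifolds \cite{ber}. We write $\mathcal L_\xi$ for the Lie derivative along the real vector field $\xi+\bar\xi$.

\begin{lemma}\label{kill}
Let $\omega$ be a real analytic closed real $(1,1)$-form near $0\in\mathbb C^q$ such that the system {\rm(\ref{G})} has rank $q$ at $0$. Suppose that there are points $t_j\to0$, $t_j\neq0$, and germs of biholomorphisms which preserve $\omega$ and send $0$ to $t_j$. Then there is a germ of a holomorphic vector field $\xi$ with $\xi(0)\neq0$ and $\mathcal L_\xi\omega=0$.
\end{lemma}
\pf{Lemma \ref{kill}}
We may assume that $t_j/|t_j|\to v$. Let $s_k(t)$ be the $k$-jet of $\omega$ at $t$, translated to $0$. The $(k+1)$-jets of biholomorphisms fixing $0$ form a real algebraic group, which acts linearly on such $k$-jets. Its orbits are embedded submanifolds. All the $s_k(t_j)$ lie in the orbit of $s_k(0)$, so $ds_k(v)$ is tangent to that orbit. Therefore the set
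\[
\mathcal A_k=\{(k+1)\text{-jets of holomorphic fields }\xi\mid\xi(0)=v,\ j_0^k(\mathcal L_\xi\omega)=0\}
\]
is nonempty. The $\mathcal A_k$ form an inverse system of finite dimensional affine spaces, so their inverse limit is nonempty. This gives a formal solution $\xi$.

Let $\varphi(x,\bar x)$ be a real analytic potential of $\omega$. The equation $\mathcal L_\xi\omega=0$ says that
\[
\sum_i\xi^i(x)\frac{\partial\varphi}{\partial x_i}(x,y)+\sum_j\bar\xi^j(y)\frac{\partial\varphi}{\partial y_j}(x,y)=g_1(x)+g_2(y)
\]
for some formal series $g_1,g_2$. Apply $\partial_y^J$ with $|J|=1,2$ and put $y=0$. We find that the series
\[
\sum_i\xi^i(x)\,\partial_y^J\frac{\partial\varphi}{\partial x_i}(x,0)
\]
converge. At $x=0$ their coefficient matrix is that of (\ref{G}), which has rank $q$. Hence $\xi$ converges. \qed

\pf{Theorem \ref{C}}
Put $\omega=\Theta_h$. Let $r$ be the maximal rank of $\theta$ and $q=\nu+r$. Let $X_0$ be the set where $\rank\theta=r$. It is open and of full measure, and $\mathcal G=G$ there.

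On a general fiber of $f$ the form $\omega$ is semipositive with zero class, so it vanishes. By semipositivity the fiber is tangent to $F$. Theorem \ref{A} then shows that the fibers are tangent to $\mathcal G$. So $\dim Y\geq q$, and the first alternative holds as soon as $\dim Y\leq q$.

Let $T\times\Delta^{n-q}\subset X_0$ be a holomorphic chart in which the plaques of $G$ are the sets $\{t\}\times\Delta^{n-q}$. The form $\omega$ descends to $T$, where the system (\ref{G}) has rank $q$. Call two points of $T$ equivalent if their plaques lie in the same leaf of $G|_{X_0}$. Equivalent points are related by a holonomy germ, which is biholomorphic and preserves $\omega$. By Lemma \ref{kill}, there is a vector field as in the second alternative near every point which is not isolated in its equivalence class. If in every chart almost every point is of this kind, the second alternative holds.

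Otherwise, in some chart the isolated points have positive measure. Then for some $\varepsilon>0$, so do the points at distance at least $\varepsilon$ from the rest of their class. Among these choose a Borel set $E$ of positive measure and diameter less than $\varepsilon$. The leaves $\ell_t\subset X_0$ through the points $t\in E$ are pairwise distinct. By (\ref{meas}), $\rho^2d\mu$ is the product of the leaf volume with a holonomy invariant transverse measure $\mu_T$ of positive density. Therefore
\[
\int_E\operatorname{vol}(\ell_t)\,d\mu_T(t)\leq\int_X\rho^2d\mu<\infty,
\]
and $\ell_t$ has finite volume for almost every $t\in E$.

For such $t$, let $\ell'\supset\ell_t$ be the leaf of $\mathcal G$ in $X\setminus\operatorname{Sing}\mathcal G$. It lies in a leaf of $F$, on which $\{\rank\theta<r\}$ is a complex analytic set. So $\ell_t$ is the complement of a proper analytic subset of $\ell'$, and $\ell'$ has finite volume too. Hence $\ell'$ meets each small chart of $\mathcal G$ in finitely many plaques, and it is a closed submanifold of $X\setminus\operatorname{Sing}\mathcal G$. By Bishop's theorem \cite{bi}, a pure dimensional analytic set of finite volume in the complement of an analytic set has analytic closure. Thus the closure of $\ell'$ is a subvariety of dimension $n-q$. The form $\omega$ vanishes on it, so $L$ is numerically trivial on it.

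These subvarieties cover a set of positive measure. One of them therefore passes through a very general point, and it lies in the fiber of $f$ through that point. Hence $\dim Y\leq q$. \qed

\section{Sharpness and an algebraic counterpart}

The bound is attained on families of tori of Kuga's type. For related uses of such families see \cite{ww,wa}.

\begin{proposition}\label{sharp}
For every $\nu\geq1$ there are a compact K\"ahler manifold and a real analytic closed semipositive $(1,1)$-form of constant rank $\nu$ on it, for which $G$ has codimension $\nu(\nu+3)/2$ everywhere.
\end{proposition}
\pf{Proposition \ref{sharp}}
Give $\mathfrak S_\nu\times\mathbb R^{2\nu}$ the complex structure with coordinates $(Z,s+Zt)$, where $Z\in\mathfrak S_\nu$ and $s,t\in\mathbb R^\nu$. The group $\mathrm{Sp}(2\nu,\mathbb R)\ltimes\mathbb R^{2\nu}$ acts holomorphically on it and preserves
\[
\omega_0=\sum ds_i\wedge dt_i=\frac{\sqrt{-1}}2\,{}^t\vartheta\wedge(\operatorname{Im}Z)^{-1}\bar\vartheta,\qquad\vartheta=ds+Z\,dt .
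\]
The entries of $\vartheta$ are of type $(1,0)$, so $\omega_0$ is semipositive of rank $\nu$. They span $V^{1,0}$, so the period map is the projection to $\mathfrak S_\nu$.

Let $Q$ be a quaternion algebra over $\mathbb Q(\sqrt2)$ which splits at exactly one real place. The unitary group of the form $\sum\bar x_iy_i$ on $Q^\nu$ has real points $\mathrm{Sp}(2\nu,\mathbb R)\times\mathrm{Sp}(\nu)$, the second factor being compact. It acts on
\[
Q^\nu\otimes_{\mathbb Q}\mathbb R=\mathbb R^{2\nu}\oplus\mathbb R^{2\nu}\oplus\mathbb C^{2\nu}
\]
by two standard representations of the first factor and a unitary representation of the second. Let $\Lambda\subset Q^\nu$ be a lattice, and let $\Gamma$ be a torsion free subgroup of finite index in its stabilizer. The group is anisotropic, so $\Gamma$ is a cocompact lattice in $\mathrm{Sp}(2\nu,\mathbb R)$ \cite{bh}. Hence
\[
X=(\mathfrak S_\nu\times\mathbb R^{2\nu}\times\mathbb R^{2\nu}\times\mathbb C^{2\nu})/(\Gamma\ltimes\Lambda)
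\]
is a compact complex manifold. The sum of the Siegel form, the two copies of $\omega_0$ and the flat form on $\mathbb C^{2\nu}$ is a K\"ahler form on it. Let $\omega$ be the first copy of $\omega_0$. Its twist has rank $\nu(\nu+1)/2$ everywhere, and Lemma \ref{twist} gives the result. \qed

We do not claim that this class is rational. So for line bundles the best bound may be smaller.

An algebraic counterpart of Theorem \ref{A} would say that every nef line bundle of numerical dimension $\nu$ is numerically trivial along an algebraic foliation of codimension at most $\nu(\nu+3)/2$. We have not proved this, and we do not know whether it is true. Our argument stops already for a smooth metric when almost every null leaf accumulates on the locus where the rank of the curvature drops. In that case we have no $L^2$ bound for the form $\beta$, and Lemma \ref{harm} is not available.

\end{document}
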